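\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hMU}{\widehat{MU}}
\newcommand{\MUC}[2]{MU^*(#1)\hat{\otimes}_{MU^*}#2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{blank}{}[section]

\title{Chow rings and cobordism of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Chow ring of the classifying space of every finite group of Lie type, at each prime $l$ which is neither the characteristic nor a torsion prime, and we prove that it agrees with the ring obtained from complex cobordism. For every $l$, this agreement fails for some Chevalley group having $l$ as a torsion prime.
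\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{blank}
Let $H$ be a finite group, regarded as an algebraic group over $\C$. Totaro \cite{T1} defined the Chow ring of $BH$ and lifted its cycle map to a homomorphism
$$cl^0: CH^*(BH)\longrightarrow \MUC{BH}{\Z}.$$
He conjectured that $cl^0$ is an isomorphism at a prime $l$ whenever the $l$-local cobordism of $BH$ vanishes in odd degrees. Kono and Yagita \cite{KY} conjectured that this vanishing always holds; see \cite{Ka} for both statements.

Guillot \cite{G1} took up the case of a Chevalley group $G(\F_q)$, for $l$ prime to $q$. Building on \cite{Ta} and \cite{RWY}, he computed the cobordism side modulo $l$ when $H^*(G_\C,\Z)$ has no $l$-torsion. For $G=GL_n$ and $l$ odd he also computed the Chow ring modulo $l$, and identified the two. In \cite{G2} he treated the mod $l$ Chow rings of many more groups, under restrictions such as $l\nmid n$ for $SL_n$ and $l>7$ for the exceptional groups. Brokemper \cite{Br} used Lang's theorem to find the integral Chow ring over $\overline{\F}_p$ when $G$ is special, where $p$ is the characteristic of $\F_q$. He transported the answer to $\C$ for $GL_n$ and $Sp_{2n}$ after inverting $2p$ (only $p$ if $q\equiv 1$ mod $4$), and for $SL_n$ after inverting $p(q-1)$. Totaro \cite{T2} proved that $BGL_n(\F_q)$ is mixed Tate away from $p$.
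\end{blank}

\begin{blank}
Here we settle all the non-torsion primes. Let $G$ be a connected reductive group over $\overline{\F}_p$, with a Steinberg endomorphism $F$, a stable maximal torus $T$ and Weyl group $W$. Put $R=(\operatorname{Sym}X(T)\otimes\Z_l)^W$. Theorem \ref{main} states that if $l\ne p$ and $H^*(G_\C,\Z)$ has no $l$-torsion, then
$$CH^*(BG^F)\otimes\Z_l\;\cong\;\MUC{BG^F}{\Z_l}\;\cong\; R/(a-F^*a : a\in R),$$
the first isomorphism being $cl^0$. The coefficients are $l$-adic, twisted groups are allowed, and so is $l=2$. There is no condition on $q$ or on $|W|$.

The comparison comes from a result on arbitrary finite groups, theorem \ref{criterion}: if the groups $CH^i(BH)$ are finitely generated and $CH^*(BH\times BH)$ is spanned by external products, both at $l$, then $cl^0$ is an isomorphism at $l$. It also applies to the orthogonal groups at the torsion prime $2$ (\ref{orth}).

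One would like $cl^0$ to be an isomorphism for every Chevalley group and every $l\neq p$. This is false. By theorem \ref{counter}, for any prime $l$ and any $q\equiv1$ mod $l^3$, the ring $\MUC{BH}{\F_l}$ has nonzero elements of odd degree when
$$H=PGL_{l^3}(\F_q)\times PGL_{l^3}(\F_q).$$
This also disproves the conjecture of Kono and Yagita at every prime. It leaves Totaro's conjecture, with its evenness hypothesis, open.
\end{blank}

\begin{blank}
After the preliminaries of section 2, we compute the cobordism ring in section 3 from Friedlander's fibre square. Section 4 proves the criterion. The argument is a decomposition of the diagonal, in which a linear form on Morava $E$-theory, suggested by Strickland's duality \cite{Str}, replaces integration over a projective variety. In section 5 we check the criterion by cutting classifying spaces into open subsets of tori, refining Totaro's treatment of wreath products \cite{T1}. Section 6 deals with torsion primes.
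\end{blank}

\begin{blank}{\em Notations \& Conventions.}
Varieties are quasi-projective over $\C$, possibly reducible. From now on Chow groups are localized at $l$. We write $BP^*=\Z_{(l)}[v_1,v_2,\dots]$. Morava $E$-theory of height $h$ is $E=E_h$, with $E^0=W(\F_{l^h})[[u_1,\dots,u_{h-1}]]$ and maximal ideal $\m$. Unadorned tensor products of cohomology groups are taken over the relevant coefficient ring. To {\em filter} a variety or a stack by some pieces is to give a finite chain of closed subsets having these pieces as successive differences. Skeleta are finite and connected.
\end{blank}

\section{Preliminaries on cohomology theories}

\begin{blank}{\em Classifying spaces.}\label{approx}
An {\em approximation of level $c$} to $BH$ is a quotient $U/H$, where $U$ is open in a representation of $H$, the action on $U$ is free, and the complement of $U$ has codimension at least $c$. Its Chow ring is a quotient of $CH^*(BH)$, and the two agree in degrees less than $c$.

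The ring $BP^*(BH)$ is the limit of the cohomology rings of the skeleta, or equally of the approximations, and its reduced part is profinite in each degree. The ring $\MUC{BH}{\Z_{(l)}}$ is its quotient by the closure of the ideal $(v_1,v_2,\dots)$.
\end{blank}

\begin{blank}{\em Algebraic cobordism.}\label{alg}
For $Y$ smooth, put $\cA(Y)=\Omega^*(Y)\otimes_{MU^*}BP^*$, where $\Omega^*$ is the theory of Levine and Morel, with its degrees doubled. We use the following facts.

(a) We have $\cA(Y)/(v_1,v_2,\dots)=CH^*(Y)$. There is a natural ring homomorphism $\cA(Y)\to BP^*(Y)$, compatible with transfers, which induces $cl^0$. If $Y$ is connected, the kernel of restriction to a point is a nilpotent ideal \cite{LM}.

(b) The limit $\cA(BH\times Y)$ of the rings $\cA(Z\times Y)$, over approximations $Z$ of increasing level, does not depend on choices. It has restrictions and transfers, and it maps onto each $\cA(Z\times Y)$. This map factors through $\cA(Z'\times Y)$ whenever the level of $Z'$ is large enough \cite{Des,Kri}.

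(c) If $CH^*(Y)$ is a finitely generated $\Z_{(l)}$-module, then $\cA(Y)$ is a finitely presented $BP^*$-module. Indeed it is finitely generated by (a) and Nakayama's lemma. By Vishik's theorem \cite[Theorem 4.3]{Vi}, $\Omega^*(Y)$ has a presentation with generators in nonnegative and relations in positive codimension. So the kernel of a finite free cover of $\cA(Y)$ is generated in nonnegative degrees, and that part of the cover is finitely generated over $\Z_{(l)}$.
\end{blank}

\begin{blank}{\em Morava $E$-theory.}\label{morava}
For a finite complex $Y$ we have $E^*(Y)=E^*\otimes BP^*(Y)$. The module $E^*(BH\times Y)$ is finitely generated \cite{HKR}, and it is the limit of the $E^*(X\times Y)$ over the skeleta $X$ of $BH$. Chevalley's lemma on complete modules then gives:

(a) For each $k$, there is a skeleton $X$ such that every class vanishing on $X\times Y$ lies in $\m^kE^*(BH\times Y)$.

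We need two more results.

(b) A class in $E^*(BH)$ which vanishes on all abelian subgroups is killed by a power of $l$ \cite[Theorem A]{HKR}.

(c) Let $Q$ be a product of iterated wreath products of $\Z/l$. Then $E^*(BQ)$ is free \cite{HKR}, and $\tr_1^Q(1)$ is nonzero modulo $\m$, since it generates the socle \cite{Str}. Hence there is an $E^*$-linear form $\theta$ on $E^*(BQ)$ with $\theta(\tr_1^Q1)=1$.
\end{blank}

\begin{blank}{\em Large heights.}\label{large}
The next lemma lets us return from $E$ to $BP$.

\begin{lem}
Let $x\ne0$ be a homogeneous element of a finitely presented graded $BP^*$-module $M$. For all large $h$, the annihilator of $1\otimes x\in E^*\otimes M$ is generated by the annihilator of $x$, and $1\otimes x$ is nonzero in $E^*/\m^k\otimes M$ for some $k$.
\end{lem}

\begin{proof}
Both $M$ and $x$ are defined over some $\Z_{(l)}[v_1,\dots,v_s]$. For $h>s$, the ring $E^*$ is flat over this subring, as is $BP^*$. This gives the first claim. The annihilator of $x$ over the subring is a proper homogeneous ideal, so it maps into $\m E^*$. Thus $1\otimes x\neq0$, and Krull's intersection theorem applies.
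\end{proof}
\end{blank}

\begin{blank}{\em A K\"unneth formula.}\label{linear}
The following is a cobordism version of results of Totaro \cite{T2}.

\begin{lem}
For $Q$ as in \ref{morava}(c), there are approximations $X$ to $BQ$, of arbitrarily large level, such that $\cA(X)\otimes\cA(Y)=\cA(X\times Y)$ for all smooth $Y$.
\end{lem}

\begin{proof}
The {\em linear} varieties form the smallest class containing the affine spaces and such that, for $Z$ closed and linear in $X$, the variety $X$ is linear if and only if $X-Z$ is. Products of linear varieties are linear.

Put $L(X)=(X^l-\text{diagonal})/(\Z/l)$. We claim that $L(X)$ is linear when $X$ is. For an affine space, diagonalizing the action shows that $L(X)$ is filtered by tori. If $Z$ is closed in $X$, then $L(X)$ is filtered by $L(Z)$, some products $Z^a\times(X-Z)^{l-a}$, and the open subset $L(X-Z)$. The claim follows by induction. If $X$ approximates $BQ'$, then $L(X)$ approximates $B(Q'\wr\Z/l)$. Starting from large affine spaces, we obtain linear approximations to $BQ$ of any level.

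Let $\mathcal M(X)$ be the graded spectrum with $\pi_i\mathcal M(X)=\bigoplus_b MGL^{BM}_{2b+i,b}(X)$. It is connective, and its $\pi_0$ is $\Omega_*(X)$ by \cite{Le}. The product map
$$\mathcal M(X)\otimes_{\mathcal M(\mathrm{pt})}\mathcal M(Y)\longrightarrow\mathcal M(X\times Y)$$
is an equivalence when $X$ is an affine space. By the localization sequence it is an equivalence for all linear $X$. Now take $\pi_0$.
\end{proof}
\end{blank}

\section{Cobordism of finite groups of Lie type}

\begin{blank}\label{setting}
Let $G$ be connected and reductive of rank $n$ over $\overline\F_p$. Let $F$ be a Steinberg endomorphism, that is, an endomorphism some power of which is a Frobenius map. Let $T$ be an $F$-stable maximal torus. A power of $F$ acts on $X(T)$ as multiplication by a power of $p$.

We assume that $l\neq p$ and that $l$ is {\em not a torsion prime}: $H^*(G_\C,\Z)$ has no $l$-torsion, where $G_\C$ has the same root datum as $G$. Equivalently, $l$ does not divide the order of the fundamental group of the derived group, and $l$ is not a torsion prime of the root system \cite{Bo,St}. Then
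$$R=(\operatorname{Sym}X(T)\otimes\Z_l)^W=H^*(BG_\C,\Z_l)=\Z_l[s_1,\dots,s_n],$$
and $\operatorname{Sym}X(T)\otimes\Z_l$ is finite and free over $R$ \cite{Bo,De}. We put $R_F=R/(a-F^*a : a\in R)$.
\end{blank}

\begin{blank}{\em Friedlander's square.}\label{square}
Let $\bB$ and $\bB_T$ be the $l$-completed classifying spaces of the discrete groups $G(\overline\F_p)$ and $T(\overline\F_p)$. They are compatibly equivalent to the completions of $BG_\C$ and $BT_\C$ \cite{FM}. Friedlander's theorem \cite[Theorem 12.2]{Fr} (see also \cite[Theorem 3.1]{BMO} and \cite[\S1]{GL}) gives a homotopy pullback square
$$\begin{CD}
(BG^F)^\wedge_l @>>> \bB\\
@VVV @VV{\text{diagonal}}V\\
\bB @>(1,F)>> \bB\times\bB .
\end{CD}$$

Let $\hMU$ be the $l$-completion of $MU$. Write $\hMU{}^*=\Z_l[x_1,x_2,\dots]$, choosing $x_{l^j-1}=v_j$ to be the coefficient of $z^{l^j}$ in the $l$-series. Each $\chi\in X(T)$ has an Euler class $t_\chi$, and a basis of $X(T)$ gives $\hMU{}^*(\bB_T)=\hMU{}^*[[t_1,\dots,t_n]]$. Lift the $s_i$ to $\hMU{}^*(\bB)$. The Atiyah--Hirzebruch spectral sequences collapse, so
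$$\hMU{}^*(\bB)=\hMU{}^*[[s_1,\dots,s_n]]=\hMU{}^*(\bB_T)^W,$$
and $\hMU{}^*(\bB_T)$ is finite and free over this ring. Put $f_i=s_i-F^*s_i$.
\end{blank}

\begin{blank}{\em A regular sequence.}\label{regular}

\begin{lem}
The Koszul complex of $f_1,\dots,f_n$ over $\hMU{}^*(\bB)$ is exact in positive homological degrees.
\end{lem}

\begin{proof}
Taking the product over all degrees does not affect exactness. It turns our ring into the limit of the local rings $\Z_l[[x_1,\dots,x_r,s_1,\dots,s_n]]$, along surjections. It suffices to show that the $f_i$ are regular in these rings for large $r$. For this we may divide by $l$ and by all the $x_i$ except $v_1,\dots,v_n$, and then make the finite free extension to
$$\Lambda=\F_l[[v_1,\dots,v_n,t_1,\dots,t_n]].$$
So we must prove that a prime $\p\subset\Lambda$ containing the $f_i$ has height at least $n$.

Every $a$ coming from $\hMU{}^*(\bB)$ satisfies $a\equiv F^*a$ mod $\p$. Apply this to the coefficients of $\prod_{w\in W}(z-t_{w\chi})$, and to a power of $F$ acting on $X(T)$ as an integer $q>1$. We find that the series $[q]$ permutes the finitely many classes of the $t_{w\chi}$ modulo $\p$. Hence $[q^M-1](t_\chi)\in\p$ for some $M>0$. So there is $a\geq1$ with $[l^a](t_i)\in\p$ for all $i$.

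If $\p$ contains $v_1,\dots,v_n$, we are done. Otherwise let $v_j$ be the first one outside $\p$, and work modulo $v_1,\dots,v_{j-1}$. Then $[l^a](z)=\psi(z^{l^{ja}})$, where $\psi$ is a homomorphism of formal group laws and $\psi'(0)$ is a power of $v_j$. By invariance of differentials, $\psi'(z)$ is $\psi'(0)$ times a unit. Put $z_i=t_i^{l^{ja}}$. In the subring $\F_l[[v_j,\dots,v_n,z_1,\dots,z_n]]$, the contraction of $\p$ contains the $n$ elements $\psi(z_i)$, but not their Jacobian $\prod\psi'(z_i)$. It therefore has height at least $n$, and so does $\p$.
\end{proof}
\end{blank}

\begin{blank}\label{cobordism}
We can now compute the cobordism ring.

\begin{thm}
Under the hypotheses of \ref{setting}, we have
$$\hMU{}^*(BG^F)=\hMU{}^*(\bB)/(f_1,\dots,f_n)\qquad\text{and}\qquad \MUC{BG^F}{\Z_l}=R_F.$$
\end{thm}

\begin{proof}
Write $C(X;N)$ for the spectrum of maps from $X_+$ to an $\hMU$-module $N$. Let $\mathcal R=C(\bB\times\bB;\hMU)$. Let $\mathcal K$ be the tensor product over $\mathcal R$ of the cofibres of the $n$ elements $s_i\otimes1-1\otimes s_i$. These elements vanish on the diagonal, so we can choose a map of $\mathcal R$-modules $\mathcal K\to C(\bB;\hMU)$ extending the unit. The square in \ref{square} then gives a map
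$$\mathcal K\otimes_{\mathcal R}C(\bB;N)\longrightarrow C(BG^F;N),$$
natural in $N$, where $\mathcal R$ acts on $C(\bB;N)$ through $(1,F)$.

Take $N=H\F_l$. The elements $s_i\otimes1-1\otimes s_i$ form a regular sequence generating the ideal of the diagonal in $H^*(\bB\times\bB,\F_l)$. So our map is the Eilenberg--Moore map of the square, which is an equivalence because $\bB$ is simply connected.

Both sides are exact in $N$, and they commute with limits since $\mathcal K$ is a finite module. As $\hMU$ is a limit of modules built from finitely many shifts of $H\F_l$, the map is an equivalence for $N=\hMU$. The first formula now follows from lemma \ref{regular}.

All the groups in that formula are compact in each degree. Dividing by the closure of $(x_1,x_2,\dots)$ gives $R/(s_i-F^*s_i)=R_F$.
\end{proof}
\end{blank}

\section{The cycle map and the K\"unneth formula}

\begin{blank}
In this section $H$ is a finite group satisfying the condition
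\begin{equation}\tag{K}
CH^*(BH)\otimes CH^*(BH)\longrightarrow CH^*(BH\times BH)\quad\text{is surjective.}
\end{equation}
Embed $H$ in a symmetric group. Choose Sylow $l$-subgroups $P$ of $H$ and $Q\supset P$ of the symmetric group. Then $Q$ is as in \ref{morava}(c). Put $\tau=\tr_P^Q\circ\res^H_P$ and
$$\varepsilon=\theta\circ\tau:E^*(BH)\longrightarrow E^*.$$
Note that $\varepsilon(\tr_1^H1)=[H:P]$ is a unit. We also apply $\varepsilon$ to algebraic classes, through their images in $E^*(BH)$.
\end{blank}

\begin{blank}{\em Slant products.}\label{slant}
Fix an approximation $Y$ to $BH$ and an integer $k\geq 1$. Put $\bar E=E^*/\m^k$. Since $E^*(BQ)$ is free, we can define
$$\lambda:E^*(BH\times Y)\xrightarrow{\ \tau\ }E^*(BQ)\otimes E^*(Y)\xrightarrow{\theta\otimes1}E^*(Y)\longrightarrow\bar E\otimes BP^*(Y).$$

There is an algebraic counterpart. Take $X$ as in lemma \ref{linear}, of large level. By \ref{morava}(a), the map $\cA(BQ)\to\bar E$ induced by $\theta$ factors through the quotient $\cA(X)$. So we obtain
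$$\lambda:\cA(BH\times Y)\xrightarrow{\ \tau\ }\cA(BQ\times Y)\longrightarrow\cA(X)\otimes\cA(Y)\longrightarrow\bar E\otimes\cA(Y).$$

Each of these maps is linear over the cohomology of $Y$, commutes with restriction to a point of $Y$, and sends $a\times b$ to $\varepsilon(a)\otimes b$. By \ref{alg}(b) and \ref{morava}(a), there is an approximation $Z$ to $BH$ such that both maps kill every class vanishing on $Z\times Y$.
\end{blank}

\begin{blank}{\em The diagonal.}\label{diagonal}
The graph of the classifying map is a finite covering $Y\to BH\times Y$. Let $\Delta\in\cA(BH\times Y)$ be the transfer of $1$ along it. For any class $x$ on $BH$, algebraic or topological, the projection formula gives
$$(x\times1)\,\Delta=(1\times x|_Y)\,\Delta .$$

By (K), \ref{alg}(a) and Nakayama's lemma, $\cA(Z\times Y)$ is spanned by external products. So $\Delta$ agrees on $Z\times Y$ with a finite sum $\sum a_i\times b_i$, where $a_i\in\cA(BH)$ and $b_i\in\cA(Y)$. Applying $\lambda$ yields
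\begin{equation}\tag{$*$}
u\cdot x|_Y=\sum_i\varepsilon(xa_i)\otimes b_i,\qquad\text{where }u=\lambda(\Delta)=\sum_i\varepsilon(a_i)\otimes b_i .
\end{equation}
This holds in $\bar E\otimes\cA(Y)$ for $x\in\cA(BH)$, and in $\bar E\otimes BP^*(Y)$ for $x\in E^*(BH)$.

The restriction of $u$ to a point of $Y$ is $\varepsilon(\tr_1^H1)$. By \ref{alg}(a), $u$ is therefore a unit of $\bar E\otimes\cA(Y)$.
\end{blank}

\begin{blank}{\em The criterion.}\label{criterion}

\begin{thm}
Let $H$ be a finite group satisfying {\rm (K)} at $l$.

{\rm(1)} For every $h$, the module $E_h^*(BH)$ is torsion-free.

{\rm(2)} If each $CH^i(BH)$ is finitely generated over $\Z_{(l)}$, then $\cA(BH)\to BP^*(BH)$ and $cl^0:CH^*(BH)\to\MUC{BH}{\Z_{(l)}}$ are isomorphisms.
\end{thm}

\begin{proof}
(1) If $x$ is a torsion element, then $\varepsilon(xa_i)=0$. By $(*)$, $x|_Y$ lies in $\m^kE^*(Y)$ for all $k$ and all $Y$. Hence $x=0$.

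(2) Suppose that $x\in\cA(BH)$ maps to zero in $BP^*(BH)$. Again $\varepsilon(xa_i)=0$. So $x|_Y$ vanishes in $\bar E\otimes\cA(Y)$, whatever $h$ and $k$. The module $\cA(Y)$ is finitely presented by \ref{alg}(c), so lemma \ref{large} gives $x|_Y=0$. As $Y$ is arbitrary, $x=0$.

Next let $x\in BP^*(BH)$, and let $M$ be the cokernel of $\cA(Y)\to BP^*(Y)$. It is finitely presented, because $Y$ has the homotopy type of a finite complex. Multiply $(*)$ by $u^{-1}$, which is algebraic. We see that $x|_Y$ vanishes in $\bar E\otimes M$ for all $h$ and $k$, and hence in $M$. Thus $\cA(BH)$ has dense image in $BP^*(BH)$.

The group $CH^i(Y)$ is finite for $i>0$, being finitely generated and killed by $|H|$. So the reduced part of $\cA(BH)$ is profinite in each degree. Our map is therefore a bijection and a homeomorphism. Dividing both sides by the closure of $(v_1,v_2,\dots)$ gives the statement on $cl^0$.
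\end{proof}
\end{blank}

\section{The Chow ring of a finite group of Lie type}

\begin{blank}{\em K\"unneth stacks.}\label{stacks}
Call a smooth quotient stack $\mathcal X$ {\em K\"unneth} if each $CH^i(\mathcal X)$ is finitely generated and $CH_*(\mathcal X)\otimes CH_*(Y)\to CH_*(\mathcal X\times Y)$ is onto for every variety $Y$. If $BH$ is K\"unneth, then theorem \ref{criterion}(2) applies to $H$. Homotopy invariance and the localization sequence show that the following are K\"unneth:
\begin{itemize}
\item open subsets of tori;
\item stacks filtered by K\"unneth pieces;
\item stacks over which there are vector bundles having K\"unneth open subsets with complements of arbitrarily large codimension.
\end{itemize}

Suppose that $H\to H'$ has kernel of order prime to $l$ and image of index prime to $l$. If $BH$ is K\"unneth, then so is $BH'$. Indeed, for a common Sylow subgroup $P$, the map $\tr_P^{H'}\circ\res_P^H$ is surjective, also after taking the product with any $Y$.
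\end{blank}

\begin{blank}{\em Pavings.}\label{paving}
To pass from $GL_n$ to $SL_n$ we must keep track of the determinant while cutting $BH$ into pieces. Let $D$ be a finite abelian group. A variety with a $D$-torsor is a {\em cell} if it is an open subset of a torus over which the torsor extends. It is {\em paved} if it can be filtered by cells. Open subsets and products of paved varieties are paved, and so is $\Gm^a\times\Af^b$ with a torsor coming from $\Gm^a$.

A homomorphism $\chi:H\to D$ is {\em paved} if $BH$ has approximations $U/H$ of arbitrarily large level which are paved for the torsor $U\times^HD$. This property is stable under products, and under composition with homomorphisms $D\to D'$.

Call a $D$-variety {\em elementary} if the action is free and the variety is an invariant open subset of an equivariant vector bundle over a finite $D$-set.

\begin{lem}
If $\tilde X$ is elementary, then $\tilde X/D$ is paved for the torsor $\tilde X$. Conversely, the torsor over a cell is elementary. In particular the identity of $D$ is paved.
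\end{lem}

\begin{proof}
We may assume that $\tilde X$ is open in a representation of $D$. Diagonalize the action and filter by the coordinate tori. The group acts freely, by translations, on each of these tori that meets $\tilde X$, so the quotient is a torus.

Conversely, a $D$-torsor over a torus has the form $D\times^{D'}T'$, where $T'$ is a torus on which a subgroup $D'$ acts by translations. Such a $T'$ is open in a representation of $D'$.
\end{proof}
\end{blank}

\begin{blank}{\em Configurations.}\label{config}
Let $C_n(X)$ be the variety of unordered sets of $n$ distinct points of $X$. On $C_n(\Gm\times\Af^d)$, let $\nu$ be the product of the $\Gm$-coordinates of the points. Let $\mathcal E$ be the tautological \'etale algebra of rank $n$, whose fibre is the ring of functions on the configuration.

\begin{lem}
The variety $C_n(\Gm\times\Af^d)$ is filtered by open subsets of varieties $\Gm^a\times\Af^b$, on each of which $\mathcal E$ is a free module and $\pm\nu$ is a monomial in the coordinates of $\Gm^a$.
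\end{lem}

\begin{proof}
For $d=0$ we have the space of monic separable polynomials with nonzero constant term. That term is $\pm\nu$, and $\mathcal E$ has the basis $1,z,\dots,z^{n-1}$.

For $d>0$, project to $X=\Gm\times\Af^{d-1}$ and filter by the number of points in the image. The pieces are disjoint unions of the strata on which the projection has exactly $n_k$ fibres of cardinality $k$, for each $k$. A point of such a stratum consists of disjoint configurations in the $C_{n_k}(X)$, together with a monic separable polynomial $g_k$ of degree $k$ over each of their algebras $\mathcal E_k$.

Filter the $C_{n_k}(X)$ by induction. Over a product of pieces the $\mathcal E_k$ are free, so the stratum is open in the product of the base with an affine space. There $\nu=\prod\nu_k^k$, and $\mathcal E=\prod\mathcal E_k[z]/(g_k)$ is free.
\end{proof}
\end{blank}

\begin{blank}{\em Wreath products.}\label{wreath}

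\begin{prop}
Let $\chi:H\to\mu_m$ and $\chi':H'\to\mu_m$ be surjective and paved. Then the following are paved:

{\rm(1)} the map $H\wr S_n\to\mu_m$ sending $(h_1,\dots,h_n;\sigma)$ to $\prod\chi(h_i)$;

{\rm(2)} the fibre product $H\times_{\mu_m}H'\to\mu_m$;

{\rm(3)} the map $(H\times_{\mu_m}H)\rtimes S_2\to\mu_m$ sending $(h_1,h_2;\sigma)$ to $\chi(h_1)$.
\end{prop}

\begin{proof}
Let $X$ be a paved approximation to $BH$, with cells $X_i$ and torsor $\tilde X$. Use primes for $H'$.

(1) The variety $C_n(X)$ approximates $B(H\wr S_n)$, and its torsor is the norm of $\tilde X$. It is filtered by products of varieties $C_{n_i}(X_i)$. After a change of coordinates on the torus, a cell $X_i$ of positive dimension is open in some $\Gm\times\Af^d$, and its torsor is given by an $m$-th root of $x^e$, where $x$ is the first coordinate. The norm is then given by an $m$-th root of $\nu^e$. Apply lemma \ref{config}.

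(2) Use the approximation $(\tilde X\times\tilde X')/\mu_m$. Each $\tilde X_i\times\tilde X'_j$ is elementary.

(3) Use the quotient by $\mu_m\times S_2$ of the set of pairs in $\tilde X^2$ with distinct images in $X$. It is filtered by the $(\tilde X_i\times\tilde X_j)/\mu_m$ for $i<j$, and by quotients of open subsets of the $\tilde X_i^2$. These open subsets are elementary for the abelian group $\mu_m\times S_2$.
\end{proof}
\end{blank}

\begin{blank}{\em Blocks of size two.}\label{blocks}
These are needed only for $l=2$. Let $A$ be a finite subgroup of the diagonal torus $\Gm^2\subset GL_2(\C)$, stable under the exchange of coordinates. Let $L=A\rtimes S_2$.

\begin{lem}
The map $\det:L\to\mu_m$ is paved in each of the following cases.

{\rm(a)} The integer $m$ is even, and $A$ is the kernel of an $S_2$-equivariant isogeny $(t_1,t_2)\mapsto(y_1,y_2)$ of $\Gm^2$ with $y_1y_2=(t_1t_2)^m$.

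{\rm(b)} We have $m=2$ and $A=\{(t,t^{-1}):t^k=1\}$, with $k$ even.
\end{lem}

\begin{proof}
Approximate $BL$ by the quotient of a variety of $2$-frames. The Schubert cells of the Grassmannian filter it by pieces $\Af^d\times GL_2/L$, on which the torsor is given by an $m$-th root of the function $\det^m$. So it suffices to pave $GL_2/L$.

The closed subset where one column is proportional to $(1,0)$ is $\Af^1\times\Gm^2/A$, with a torsor coming from the second factor. On the complement, write the columns as $t_i(x_i,1)$ with $x_1\ne x_2$.

In case (a), put $y_1'=y_1(x_1-x_2)^{m/2}$ and $y_2'=y_2(x_2-x_1)^{m/2}$. The involution exchanges $(y_1',x_1)$ and $(y_2',x_2)$. So the complement is open in $C_2(\Gm\times\Af^1)$, with $\det^m=\pm y_1'y_2'=\pm\nu$. Apply lemma \ref{config}.

In case (b), the total space of the torsor has coordinates $x_1$, $x_2$, $t_1t_2$ and $y=(t_1/t_2)^{k/2}$. The involution inverts $y$. The locus $y=1$ is elementary. So is the locus $y\neq1$, as one sees using the coordinate $(y+1)/(y-1)$.
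\end{proof}
\end{blank}

\begin{blank}{\em Classical groups.}\label{classical}
Write $GL_n^\epsilon(q)$ for the general linear group if $\epsilon=1$, and for the unitary group if $\epsilon=-1$. Put $m=q-\epsilon$. Let $\chi:\hat\Gamma\to\mu_m$ be one of the following:
\begin{itemize}
\item the determinant of $GL^\epsilon_n(q)$, where $l$ divides $n$ and $m$;
\item the multiplier of $GSp_{2n}(q)$, where $l=2$, $q$ is odd and $\epsilon=1$.
\end{itemize}

\begin{prop}
There is a subgroup $K\subset\hat\Gamma$, containing the centre and of index prime to $l$, on which $\chi$ is surjective and paved.
\end{prop}

\begin{proof}
The assertions on indices below follow from the order formulae. They use that $v_l(x^j-1)=v_l(x-1)+v_l(j)$ when $x\equiv1$ modulo $l$, or modulo $4$ if $l=2$.

Let $l$ be odd. Write $n=\sum n_j$ as a sum of powers of $l$, each occurring fewer than $l$ times. Take the monomial subgroup $K=\prod_j\mu_m\wr S_{n_j}$, where $\sigma\in S_{n_j}$ acts as its permutation matrix multiplied by its sign. This matrix has determinant $1$, since $n_j$ is odd. Apply \ref{wreath}(1).

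Let $l=2$. In $GL_2^\epsilon(q)$, take the maximal torus of order $m^2$ if $4\mid m$, and that of order $q^2-1$ otherwise. Let $L$ be its extension by an involution exchanging the two eigenlines. The index of $L$ is $q(q+\epsilon)/2$ or $q(q-\epsilon)/2$ respectively, which is odd. Lifting eigenvalues to $\C$ identifies $L$ with a group as in \ref{blocks}(a), where $(y_1,y_2)$ is respectively
$$(t_1^m,\ t_2^m)\qquad\text{or}\qquad(t_2^q\,t_1^{-\epsilon},\ t_1^q\,t_2^{-\epsilon}).$$

For $GL_n^\epsilon(q)$, take $K=L\wr S_{n/2}$ and apply \ref{wreath}(1). For $GSp_{2n}(q)$, take the $n$-tuples in $L^n$ with equal determinants, extended by a Sylow $2$-subgroup of $S_n$. This group is built from $L$ by the operations \ref{wreath}(2) and (3).
\end{proof}
\end{blank}

\begin{blank}{\em Changing the centre.}\label{twist}

\begin{lem}
Let $H\to D$ and $K\to\hat D$ be surjections onto finite abelian groups, the second being paved. Let $D^\sharp$ be a finite abelian group with a surjection to $D$ and a homomorphism to $\hat D$. If $H\times_DD^\sharp\cong K\times_{\hat D}D^\sharp$ over $D^\sharp$, then $BH$ is K\"unneth.
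\end{lem}

\begin{proof}
Pull back paved approximations to $BD$ along $BH\to BD$. By \ref{stacks}, it suffices to show that $BH\times_{BD}Y$ is K\"unneth for each cell $Y$. The fundamental group of a torus is free abelian, so the $D$-torsor on $Y$ lifts to a $D^\sharp$-torsor, which still extends to the torus. Hence
$$BH\times_{BD}Y\cong BK\times_{B\hat D}Y.$$
Now replace $BK$ by a paved approximation $X$. The variety $X\times_{B\hat D}Y$ is a $\hat D$-torsor over $X\times Y$, and $X\times Y$ is paved for this torsor. A finite \'etale cover of a torus is a disjoint union of tori. So $X\times_{B\hat D}Y$ is filtered by open subsets of tori.
\end{proof}
\end{blank}

\begin{blank}{\em Reduction to classical groups.}\label{reduction}

\begin{prop}
Under the hypotheses of \ref{setting}, the stack $BG^F$ is K\"unneth.
\end{prop}

\begin{proof}
We use induction on $\dim G$, and the last remark of \ref{stacks}. Let $G'$ be the derived group, $\tilde G'$ its simply connected cover, and $Z$ the connected centre of $G$. Divide $\tilde G'\times Z$ by the $l$-primary part of the kernel of its map to $G$. The result has derived group $\tilde G'$, since $l\nmid|\pi_1(G')|$, and it maps to $G$ by an $F$-equivariant central isogeny of degree prime to $l$. We may therefore assume that $G'$ is simply connected.

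Let $P$ be a Sylow $l$-subgroup of $\Gamma=G^F$, and let $z$ be a central element of order $l$ in $P$. The centralizer $C_G(z)$ is connected and reductive, and $l$ is not a torsion prime for it \cite[\S2]{St}. It is $F$-stable and contains $P$. By induction, we may assume that every such $z$ is central in $G$.

Write $G'=\prod G_i$, where each $G_i$ is the product of an $F$-orbit of simple factors. If some $G_i^F$ has order prime to $l$, we pass to the subgroup $Z\cdot\prod_{j\neq i}G_j$. Otherwise each $P\cap G_i^F$ is a nontrivial normal subgroup of $P$, so it meets the centre of $P$. Hence $l$ divides the order of $Z(G_i)^F$.

Since $l$ is not a torsion prime, the simple factors of $G_i$ must be of type $A$, or of type $C$ with $l=2$. Thus $G_i^F$ is the kernel of one of the maps $\chi:\hat\Gamma_i\to\mu_{m_i}$ of \ref{classical}. Put
$$\Gamma'=\prod G_i^F,\qquad\hat\Gamma=\prod\hat\Gamma_i,\qquad D=\Gamma/\Gamma',\qquad\hat D=\hat\Gamma/\Gamma'.$$

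Both $\Gamma$ and $\hat\Gamma$ map to $G_{ad}^F$, the latter surjectively and with central kernel. Let $\Gamma^\sharp$ be their fibre product over $G_{ad}^F$. It contains $\Gamma'$ diagonally. A commutator in $\Gamma$ or in $\hat\Gamma$, viewed in $G'$, depends only on the images of its arguments in $G_{ad}$. So $D^\sharp=\Gamma^\sharp/\Gamma'$ is abelian. It maps onto $D$, and comparing extensions with kernel $\Gamma'$ gives
$$\Gamma\times_DD^\sharp=\Gamma^\sharp=\hat\Gamma\times_{\hat D}D^\sharp.$$

Let $K\subset\hat\Gamma$ be the product of the subgroups given by \ref{classical}. Let $H\subset\Gamma$ be the preimage of its image in $G^F_{ad}$. Since $K$ contains the centre of $\hat\Gamma$, the groups $H$ and $K$ have the same preimage in $\Gamma^\sharp$. This preimage is $H\times_DD^\sharp=K\times_{\hat D}D^\sharp$. It maps onto $D^\sharp$, and it has index $[\hat\Gamma:K]$. So $H$ maps onto $D$ and has index prime to $l$ in $\Gamma$. By lemma \ref{twist}, $BH$ is K\"unneth, and hence so is $B\Gamma$.
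\end{proof}
\end{blank}

\begin{blank}{\em Main result.}\label{main}

\begin{thm}
Let $G$ be a connected reductive group over $\overline\F_p$, and let $F$ be a Steinberg endomorphism. Let $l\neq p$ be a prime such that $H^*(G_\C,\Z)$ has no $l$-torsion. Then
$$cl^0:CH^*(BG^F)\otimes\Z_l\longrightarrow\MUC{BG^F}{\Z_l}$$
is an isomorphism, and both rings are isomorphic to $R_F$.
\end{thm}

\begin{proof}
Combine proposition \ref{reduction} with theorems \ref{criterion} and \ref{cobordism}.
\end{proof}
\end{blank}

\begin{blank}{\em Examples.}
If $G$ is split over $\F_q$ and $s_i$ has degree $d_i$, we obtain
$$CH^*(BG(\F_q))\otimes\Z_l=\Z_l[s_1,\dots,s_n]/\big((q^{d_i}-1)s_i\big).$$
Modulo $l$ this is the polynomial ring on those $s_i$ with $q^{d_i}\equiv1$, as in \cite{G1}.

Groups of type $GL_n$, $SL_n$ and $Sp_{2n}$ have no torsion primes, so we can assemble all the primes $l\neq p$. For all $n$ and $q$, the integral Chow ring of $BSL_n^\epsilon(q)$, with $p$ inverted, is
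$$\Z[1/p][s_2,\dots,s_n]/\big((q^i-\epsilon^i)s_i\big),\qquad \deg s_i=i.$$
\end{blank}

\section{Torsion primes}

\begin{blank}{\em Orthogonal groups.}\label{orth}
The cycle map can still be an isomorphism at a torsion prime.

\begin{prop}
For $q$ odd, $cl^0$ is an isomorphism at $2$ for the orthogonal and special orthogonal groups of any nondegenerate quadratic form over $\F_q$.
\end{prop}

\begin{proof}
Choose $\epsilon\equiv q$ mod $4$. The group $L=O_2^\epsilon(q)$ is dihedral of order $2(q-\epsilon)$, so it is as in \ref{blocks}(b). Split the form into as many planes of type $\epsilon$ as possible, say $k$, and $j\le2$ lines. By the order formulae, $K=(L\wr S_k)\times\{\pm1\}^j$ has odd index in the orthogonal group. The determinant is paved on $K$ by \ref{wreath}(1). So $BK$ is K\"unneth, and so is the classifying space of $\ker(\det|_K)$, by lemma \ref{twist} with $D=D^\sharp=1$. Apply \ref{stacks} and theorem \ref{criterion}.
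\end{proof}
\end{blank}

\begin{blank}{\em Brauer classes in cobordism.}\label{brauer}
We turn to the counterexample. Kriz \cite{Kz} found the first finite group with odd Morava K-theory; our mechanism is different, and starts from a familiar class on $K(\Z,3)$ (cf.\ \cite{Tam}).

We use the following consequence of Wilson's splitting theorem \cite{Wi}: for any space $X$, the map $BP^k(X)\to BP\langle1\rangle^k(X)$ is onto when $k\le2l+2$.

\begin{lem}
There is a reduced class $y\in BP^{2l+2}(K(\Z,3))$ with the following property. Let $C$ be a finite group, and let $x\in H^3(C,\Z)$ have order $l$. Then, for some skeleton $X$ of $BC$, the annihilator of $y(x)|_X$ in $BP^*$ is contained in $(l,v_1)$.
\end{lem}

\begin{proof}
Multiplication by $v_1$ has a long exact sequence containing
$$BP\langle1\rangle^3(-)\longrightarrow H^3(-,\Z_{(l)})\xrightarrow{\ \delta\ }BP\langle1\rangle^{2l+2}(-).$$
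Let $y$ lift the image under $\delta$ of the fundamental class. The spectrum $BP\langle1\rangle$ is a summand of $ku_{(l)}$, and $ku^3(BC)=[BC,SU]$ is a summand of $K^1(BC)$, which is zero \cite{At}. So $\delta x\neq0$. There is no $\lim^1$ term, so $\delta x$ is nonzero on some skeleton $X$. Hence $y(x)$ is nonzero in $BP\langle2\rangle^{2l+2}(X)$.

The kernel of $v_2$ on $BP\langle2\rangle^k(X)$ is the cokernel of $BP\langle2\rangle^j(X)\to BP\langle1\rangle^j(X)$, where $j=k-2l^2+1$. By Wilson's theorem it vanishes for all $k\leq 2l+2$. So no power of $v_2$ kills $y(x)|_X$.

The associated primes of $BP^*(X)$ are among $0$, $(l)$, $(l,v_1)$, $(l,v_1,v_2),\dots$ \cite{La}. The radical of our annihilator is therefore one of these ideals, and it does not contain $v_2$.
\end{proof}
\end{blank}

\begin{blank}{\em The projective linear group.}\label{pgl}
Let $N=l^3$, let $q\equiv1$ mod $N$, and put $\Gamma=PGL_N(\F_q)$. Embed $\F_q^\times$ in $\C^\times$. The extension $GL_N(\F_q)$ then defines a class $\alpha\in H^2(\Gamma,\C^\times)=H^3(\Gamma,\Z)$, which is killed by $N$. Put $x=l^2\alpha$.

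Embed $A=(\Z/l)^3$ in $\Gamma$ by its regular representation, written in diagonal form. Let $A^*$ be its character group. Then $A$ is centralized by the image $C$ of the monomial group $\tilde C=\F_q^\times\wr A^*$. Let $\mu:A\times C\to\Gamma$ be the multiplication.

\begin{lem}
{\rm(1)} The class $x|_C$ has order $l$, and $\mu^*x=1\times x|_C$.

{\rm(2)} An abelian subgroup $A'\subset\Gamma$ with $x|_{A'}\neq0$ is generated by two elements.
\end{lem}

\begin{proof}
(1) The order of $\alpha|_C$ is the number of scalars in $[\tilde C,\tilde C]$. This commutator subgroup consists of the diagonal matrices of determinant $1$, so the order is $l^3$. Moreover, the summands $H^2(A,\C^\times)$ and $\operatorname{Hom}(A\otimes C^{ab},\C^\times)$ of $H^2(A\times C,\C^\times)$ are killed by $l$.

(2) On an abelian group, $\alpha$ is determined by the commutators of lifts. So there are $a,b\in A'$ whose lifts have as commutator a primitive $N$-th root of unity. These lifts act absolutely irreducibly. Any element of $A'$ can be multiplied by an element of $\langle a,b\rangle$ so that its lift commutes with both of them, and this lift is then a scalar.
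\end{proof}

The class $x|_C$ vanishes on all abelian subgroups of $C$, because $l$-th powers in $\tilde C$ are diagonal. It is thus an unramified Brauer class, of the kind found by Saltman \cite{Sa} for $(\Z/l)^3$.
\end{blank}

\begin{blank}{\em A torsion class.}\label{torsion}
We now move this class from $C$ to $\Gamma$, following the principle of \cite{BS} that the $E$-theory of a group sees that of its centralizers at a lower height. Let $\cO$ be the localization of $E^0$ at $(l,u_1)$. It is a regular local ring of dimension $2$.

\begin{prop}
For large $h$, the module $\cO\otimes E^0(B\Gamma)$ has nonzero $l$-torsion.
\end{prop}

\begin{proof}
Take $X\subset BC$ as in lemma \ref{brauer}, and use periodicity to place $y(x)$ in degree $0$. By lemma \ref{large}, we can choose $h\geq5$ so that $y(x)$ is nonzero in $\cO\otimes E^0(X)$.

Let $\kappa$ be an algebraic closure of the residue field of $\cO$. The $l$-divisible group $\mathbb G$ of $E$ has $\mathbb G(\kappa)\cong(\mathbb Q_l/\Z_l)^{h-2}$. For $A'$ abelian, the $E^0$-algebra maps $E^0(BA')\to\kappa$ correspond to the homomorphisms $A'^*\to\mathbb G(\kappa)$. The image of such a homomorphism is determined by the composite map $E^0(B\Gamma)\to\kappa$, since its coordinates are the Chern roots of the regular representation of $\Gamma$.

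Let $\varphi:E^0(BA)\to\kappa$ correspond to an injective homomorphism. Let $A'$ be abelian with $x|_{A'}\ne0$. We claim that some $e_{A'}\in E^0(B\Gamma)$ vanishes on $A'$ and has $\varphi(e_{A'}|_A)\neq0$. If not, the map $E^0(B\Gamma)\to\kappa$ given by $\varphi$ factors through the image of $E^0(B\Gamma)$ in $E^0(BA')$. It then extends to $E^0(BA')$, which is finite over that image. So $A^*$ is a quotient of $A'^*$, contradicting \ref{pgl}(2).

Let $e$ be the product of the $e_{A'}$, and put $\xi=e\cdot y(x)$. This class vanishes on every abelian subgroup, so it is killed by a power of $l$, by \ref{morava}(b).

Let $\cO'$ be the localization of $E^0(BA)$ at $\ker\varphi$. It is faithfully flat over $\cO$. Restrict $\mu^*\xi$ to $BA\times X$, and pass to $\cO'\otimes E^0(X)$. By \ref{pgl}(1), we obtain the product of $\mu^*e$ and $1\otimes y(x)$. The first factor is a unit, because $e|_A$ is a unit of $\cO'$ and the reduced cohomology of $X$ is nilpotent. The second factor is nonzero. Hence $\xi\neq0$ in $\cO\otimes E^0(B\Gamma)$.
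\end{proof}
\end{blank}

\begin{blank}{\em Odd classes.}\label{counter}

\begin{thm}
Let $l$ be any prime, let $q\equiv1$ mod $l^3$, and put $\Gamma=PGL_{l^3}(\F_q)$ and $H=\Gamma\times\Gamma$. Then $\MUC{BH}{\F_l}$ is nonzero in some odd degree. In particular, $cl^0$ is not surjective modulo $l$ for the Chevalley group $H$.

Moreover, $CH^*(B\Gamma)\otimes CH^*(B\Gamma)\to CH^*(BH)$ is not surjective.
\end{thm}

\begin{proof}
The last statement follows from \ref{torsion} and theorem \ref{criterion}(1).

Take $h$ as in \ref{torsion}. We first show that $E^1(BH)\neq0$. This is clear if $E^1(B\Gamma)\neq0$, so assume that $E^*(B\Gamma)$ is even. Put $M=\cO\otimes E^0(B\Gamma)$.

The $E$-module spectrum of maps $B\Gamma_+\to E$ is finite, since its homotopy is finitely generated over a regular ring. Its tensor square therefore computes $E^*(BH)$. After localization, the K\"unneth spectral sequence involves only the groups $\Tor_s^{\cO}(M,M)$ with $s\le2$, in even internal degrees. So it collapses, and
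$$\cO\otimes E^1(BH)\cong\Tor_1^{\cO}(M,M).$$

By \ref{torsion}, $M$ has an associated prime $\p$ of height $j\in\{1,2\}$. Over $\cO_\p$ the functor $\Tor_j$ is left exact in each variable, and the residue field $\kappa(\p)$ embeds in $M_\p$. Thus $\Tor_j(M_\p,M_\p)$ contains $\Tor_j(\kappa(\p),\kappa(\p))\neq0$. Over a regular local ring, the vanishing of $\Tor_1$ for two finitely generated modules forces that of all higher $\Tor$ groups \cite{Li}. Hence $\Tor_1^{\cO}(M,M)\neq0$, and $E^1(BH)\neq0$.

Suppose now that $BP^*(BH)$ is even, and let $X$ be a skeleton of $BH$. In each odd degree, the images in $BP^*(X)$ of the cohomology of larger skeleta are finite groups, so they are eventually zero. By Quillen's theorem \cite{Qu}, the reduced cobordism of a finite complex is generated in positive degrees. Only finitely many of these degrees occur on $X$. So for some skeleton $X'$, the map $BP^{odd}(X')\to BP^{odd}(X)$ is zero. The same then holds for $E$, which gives $E^1(BH)=0$, a contradiction.

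Therefore $BP^{odd}(BH)$ has a nonzero image in some $BP^*(X)$. By Nakayama's lemma, this image stays nonzero modulo $(l,v_1,v_2,\dots)$. The ring $\MUC{BH}{\F_l}$ maps onto that quotient.
\end{proof}

Totaro \cite{T2} showed that the Chow K\"unneth formula can fail for the product of a classifying space with a variety. In the theorem, both factors are classifying spaces over $\C$.
\end{blank}

\begin{blank}{\em What is left.}
Theorem \ref{counter} shows that the torsion hypothesis cannot be removed from theorem \ref{main}, for any $l$. We have not determined for which groups $cl^0$ remains an isomorphism at a torsion prime. In particular, we do not know whether it can fail when $G$ is simple or simply connected, or whether it can fail in an even degree. Nothing here applies to $l=p$ except the general criterion \ref{criterion}.
\end{blank}

\begin{thebibliography}{99}

\bibitem{At} M. Atiyah, Characters and cohomology of finite groups, Publ. Math. IH\'ES 9 (1961).

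\bibitem{BS} T. Barthel and N. Stapleton, Centralizers in good groups are good, Algebr. Geom. Topol. 16 (2016).

\bibitem{Bo} A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes, T\^ohoku Math. J. 13 (1961).

\bibitem{Br} D. Brokemper, On the Chow ring of the classifying space of some Chevalley groups, arXiv:1611.07735.

\bibitem{BMO} C. Broto, J. M\o ller and B. Oliver, Equivalences between fusion systems of finite groups of Lie type, J. Amer. Math. Soc. 25 (2012).

\bibitem{De} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et torsion, Invent. Math. 21 (1973).

\bibitem{Des} D. Deshpande, Algebraic cobordism of classifying spaces, arXiv:0907.4437.

\bibitem{Fr} E. Friedlander, \'Etale homotopy of simplicial schemes, Ann. of Math. Studies 104, Princeton, 1982.

\bibitem{FM} E. Friedlander and G. Mislin, Cohomology of classifying spaces of complex Lie groups and related discrete groups, Comment. Math. Helv. 59 (1984).

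\bibitem{GL} J. Grodal and A. Lahtinen, String topology of finite groups of Lie type, arXiv:2003.07852.

\bibitem{G1} P. Guillot, Chow rings and cobordism of some Chevalley groups, arXiv:math/0403413.

\bibitem{G2} P. Guillot, Steenrod operations on the Chow ring of a classifying space, arXiv:math/0403415.

\bibitem{HKR} M. Hopkins, N. Kuhn and D. Ravenel, Generalized group characters and complex oriented cohomology theories, J. Amer. Math. Soc. 13 (2000).

\bibitem{Ka} M. Kameko, Milnor operations and classifying spaces, arXiv:2210.03284.

\bibitem{KY} A. Kono and N. Yagita, Brown--Peterson and ordinary cohomology theories of classifying spaces for compact Lie groups, Trans. Amer. Math. Soc. 339 (1993).

\bibitem{Kri} A. Krishna, Equivariant cobordism of schemes, Doc. Math. 17 (2012).

\bibitem{Kz} I. Kriz, Morava K-theory of classifying spaces: some calculations, Topology 36 (1997).

\bibitem{La} P. Landweber, Annihilator ideals and primitive elements in complex bordism, Illinois J. Math. 17 (1973).

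\bibitem{Le} M. Levine, Comparison of cobordism theories, J. Algebra 322 (2009).

\bibitem{LM} M. Levine and F. Morel, Algebraic cobordism, Springer, 2007.

\bibitem{Li} S. Lichtenbaum, On the vanishing of Tor in regular local rings, Illinois J. Math. 10 (1966).

\bibitem{Qu} D. Quillen, Elementary proofs of some results of cobordism theory using Steenrod operations, Adv. Math. 7 (1971).

\bibitem{RWY} D. Ravenel, W. S. Wilson and N. Yagita, Brown--Peterson cohomology from Morava K-theory, K-Theory 15 (1998).

\bibitem{Sa} D. Saltman, Multiplicative field invariants, J. Algebra 106 (1987).

\bibitem{St} R. Steinberg, Torsion in reductive groups, Adv. Math. 15 (1975).

\bibitem{Str} N. Strickland, $K(n)$-local duality for finite groups and groupoids, Topology 39 (2000).

\bibitem{Tam} H. Tamanoi, The image of the BP Thom map for Eilenberg--MacLane spaces, Trans. Amer. Math. Soc. 349 (1997).

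\bibitem{Ta} M. Tanabe, On Morava K-theories of Chevalley groups, Amer. J. Math. 117 (1995).

\bibitem{T1} B. Totaro, The Chow ring of a classifying space, in Algebraic K-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, 1999.

\bibitem{T2} B. Totaro, The motive of a classifying space, Geom. Topol. 20 (2016).

\bibitem{Vi} A. Vishik, Algebraic cobordism as a module over the Lazard ring, Math. Ann. 363 (2015); arXiv:1409.0156.

\bibitem{Wi} W. S. Wilson, The $\Omega$-spectrum for Brown--Peterson cohomology, Part II, Amer. J. Math. 97 (1975).

\end{thebibliography}

\end{document}
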